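\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\overline{\mathbb D}}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Crouzeix's inequality on $L^p$-spaces]
{Crouzeix's inequality on $L^p$-spaces holds with the sharp loss
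$n^{\frac32\left|\frac12-\frac1p\right|}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine by how much Crouzeix's inequality fails outside Hilbert
space. For an operator $T$ on $L^p$, $1<p<\infty$, with numerical range
$V(T)$, and a polynomial $f$ of degree at most $n$, we show that
\[
\norm{f(T)}\leq C_p\,n^{\frac32\left|\frac12-\frac1p\right|}
\sup_{V(T)}\abs f,
\]
and that a finite difference operator on $\ell^p(\Z^2)$ attains this
order. The exact order is $n^{3/4}$ on general Banach spaces, but only
$n^{1/2}$ on $L^1$ and $L^\infty$. The same exponents govern the
spectral constants of neighbourhoods of $V(T)$. This gives a sharp
quantitative answer to the problem, studied by Blazhko, Homza,
Schwenninger, de Vries and Wojtylak, of extending Crouzeix's theorem to
Banach algebras. The upper bound on $L^p$ comes from an induction on
scales for the resolvent, in which the Babenko--Beckner inequality
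makes the losses summable.
\end{abstract}

\maketitle


\section{Introduction}

The (algebraic) \emph{numerical range} of a bounded operator $T$ on a
complex Banach space $X$ is the compact convex set
\[
V(T):=\overline{\operatorname{conv}}
\bigl\{\langle Tx,y\rangle:\ x\in X,\ y\in X^*,\
\norm x=\norm y=\langle x,y\rangle=1\bigr\}.
\]
We write $\norm f_\Omega:=\sup_\Omega\abs f$, and for $\varepsilon>0$
we put
\[
V_\varepsilon(T):=
\bigl\{z\in\C:\ \dist(z,V(T))\leq\varepsilon\diam V(T)\bigr\}.
\]

When $X$ is a Hilbert space, Crouzeix \cite{Crouzeix} showed that
$\norm{f(T)}$ is at most a universal multiple of $\norm f_{V(T)}$, for
every polynomial $f$. We shall need this theorem in the form
\begin{equation}\label{eqCrouzeix}
\norm{f(T)}\leq(1+\sqrt2)\norm f_{V(T)},
\end{equation}
due to Crouzeix and Palencia \cite{CP}. The best constant is now known
to be $2$; see \cite{LS}.

Blazhko, Homza, Schwenninger, de Vries and Wojtylak \cite{BHSVW} took
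up the question of how much of this theorem survives in Banach
algebras. They observed that
\begin{equation}\label{eqKnownUpper}
\norm{f(T)}\leq
\Bigl(1+\frac1{2\varepsilon}\Bigr)\norm f_{V_\varepsilon(T)}
\end{equation}
always holds, and that the order $\varepsilon^{-1}$ improves to
$\varepsilon^{-1/2}$ in the special case $V(T)=\norm T\D$; see
\cite[Section 3]{BHSVW}. In the other direction, they tested shifts on
$\ell^p$ against Rudin--Shapiro polynomials and obtained
\begin{equation}\label{eqKnownLower}
\norm{f(T)}\geq c\,n^{\left|\frac12-\frac1p\right|}\norm f_{V(T)}
\end{equation}
for suitable $f$ of degree at most $n$; see \cite[Section 4]{BHSVW}.
The failure of \eqref{eqCrouzeix} on $\ell^p$ is also discussed by
M\"uller and Tomilov \cite{MT}. Kania \cite{Kania} proved that an
inequality of this type does hold for algebraic operators, with a
constant depending on the degree of the minimal polynomial.

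These works leave the true size of the loss undetermined, both in terms
of $\varepsilon$ and in terms of $n$. Here we find it up to constant
factors. All measures are assumed $\sigma$-finite.

\begin{thm}\label{thmMain}
Let $X$ and $\gamma$ be as in one of the following cases:
\begin{enumerate}[\upshape(i)]
\item $X=L^p(\mu)$ with $1<p<\infty$, and
$\gamma=\frac32\bigl|\frac12-\frac1p\bigr|$;
\item $X=L^1(\mu)$, $L^\infty(\mu)$ or $C(K)$, and $\gamma=\frac12$;
\item $X$ is an arbitrary Banach space, and $\gamma=\frac34$.
\end{enumerate}
Then every $T\in B(X)$ and every polynomial $f$ satisfy
\begin{align}
\norm{f(T)}&\leq C\,n^{\gamma}\norm f_{V(T)},
&&n\geq\max\{1,\deg f\},\label{eqDegree}\\
\norm{f(T)}&\leq C\,\varepsilon^{-\gamma}\norm f_{V_\varepsilon(T)},
&&0<\varepsilon\leq1.\label{eqHull}
\end{align}
The constant $C$ depends only on $p$ in case \textup{(i)}, and is
absolute otherwise.
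\end{thm}

\begin{thm}\label{thmSharp}
Let $X=\ell^p$, $1\leq p\leq\infty$, with $\gamma$ given by
\textup{(i)} or \textup{(ii)}. There are $T\in B(X)$ with
$V(T)\subset\D$, a constant $c>0$ and non-zero polynomials $f_n$ of
degree at most $n$ such that
\[
\norm{f_n(T)}\geq c\,n^\gamma\norm{f_n}_{\D},\qquad n\geq1.
\]
The same holds with $\gamma=\frac34$ on a suitable Banach space $X$.
\end{thm}

Since $\norm{f_n}_{V_\varepsilon(T)}\leq(1+2\varepsilon)^n
\norm{f_n}_{\D}$, both \eqref{eqDegree} and \eqref{eqHull} are sharp in
all three cases. Thus \eqref{eqKnownUpper} is not of the right order,
and neither is \eqref{eqKnownLower} unless $p\in\{1,2,\infty\}$. Note
also that the exponent is discontinuous in $p$: it tends to $\frac34$
as $p\to1$ or $p\to\infty$, and equals $\frac12$ at the endpoints.

For a disc, the main step of the proof compares the resolvent at
distance $\delta$ from the boundary with the resolvent at distance
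$\delta^{2/3}$, and iterates. The technique of iterating over such
scales is known from the study of powers of strongly Kreiss bounded
operators, by Cohen, Cuny, Eisner and Lin \cite{CCEL}, Arnold and Cuny
\cite{ArnoldCuny} and Arnold \cite{Arnold}. There each step costs a
constant factor, which results in a power of a logarithm. We have to
avoid this loss, and to treat all convex sets uniformly.


\section{Preliminary estimates}

Unless stated otherwise, $C$, $c$ and the constants implicit in
$O(\cdot)$ are positive and depend at most on $p$. We use the following
facts from \cite{BD}. The set $V(T)$ contains the spectrum of $T$, it
equals $V(T^*)$ for the Banach space adjoint $T^*$, and
\begin{equation}\label{eqSupport}
\max_{z\in V(T)}\re(\zeta z)
=\lim_{t\downarrow0}\frac{\norm{I+t\zeta T}-1}{t}
=\sup_{t>0}\frac{\log\norm{e^{t\zeta T}}}{t},\qquad\zeta\in\C.
\end{equation}
Call $B\in B(X)$ \emph{accretive} if $V(B)\subset\{\re z\geq0\}$. In
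that case $\norm{e^{-tB}}\leq1$ for $t\geq0$, and
$\norm{(B+z)^{-1}}\leq1/\re z$ for $\re z>0$.

In case (i) we set $\tau:=\bigl|\frac12-\frac1p\bigr|$ and
$q:=\max\{p,p'\}$. In case (iii) we set $\tau:=\frac12$ and
$q:=\infty$. In both cases $\gamma=\frac32\tau$ and
$\frac2q+2\tau=1$.

\subsection{Two estimates in a half-plane}

We write $\widehat g(\theta):=\int_\R g(t)e^{-i\theta t}\,dt$. The
first lemma is an instance of the transference method for semigroups;
compare \cite{Haase}.

\begin{lemma}\label{lemBilinear}
In cases \textup{(i)} and \textup{(iii)}, let $B$ be accretive, let
$\delta>0$ and let $H\subset\R$ have finite measure. Then, for $x\in X$
and $y\in X^*$,
\[
\delta\int_H\abs{\langle(B+\delta+i\theta)^{-2}x,y\rangle}d\theta
\leq C\Bigl(\frac{\abs H}{\delta}\Bigr)^{\tau}\norm x\norm y.
\]
\end{lemma}

\begin{proof}
For some $g$ with $\abs g=1_H$, the integral equals
\[
\int_\R g(\theta)\langle(B+\delta+i\theta)^{-2}x,y\rangle\,d\theta
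=\int_0^\infty\!\!\int_0^\infty k(u+v)\langle x(u),y(v)\rangle\,du\,dv,
\]
where $k(t):=e^{-\delta\abs t/2}\widehat g(t)$,
$x(u):=e^{-\delta u/2}e^{-uB}x$ and $y(v):=e^{-\delta v/2}e^{-vB^*}y$.
The Cauchy--Schwarz inequality and Plancherel's theorem give
$\norm k_1\leq C(\abs H/\delta)^{1/2}$. This settles case (iii), since
$\norm{x(\cdot)}_{L^1}\norm{y(\cdot)}_{L^\infty}
\leq2\delta^{-1}\norm x\norm y$.

Up to a reflection, $\widehat k/2\pi$ is a Poisson integral of $g$, so
$\|\widehat k\|_\infty\leq2\pi$. By the Riesz--Thorin theorem,
convolution with $k$ has norm at most $C(\abs H/\delta)^\tau$ on
$L^p(\R)$, hence on $L^p(\R;L^p(\mu))$. Case (i) follows, since
$\norm{x(\cdot)}_{L^p}\norm{y(\cdot)}_{L^{p'}}
\leq2\delta^{-1}\norm x\norm y$.
\end{proof}

In case (i), for integers $m\geq1$, put
\begin{equation}\label{eqOmega}
\omega_m:=\int_\R(1+u^2)^{-mq/2}\,du
=\Bigl(\frac{2\pi}{qm}\Bigr)^{1/2}\bigl(1+O(1/m)\bigr).
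\end{equation}
What matters in the second lemma is that the constant tends to $1$.

\begin{lemma}\label{lemBeckner}
In case \textup{(i)}, let $B$ be accretive, $\delta>0$ and $m\geq1$.
Then, for $x\in X$,
\[
\left(\frac1{\omega_m\delta}\int_\R
\norm{\delta^m(B+\delta+i\theta)^{-m}x}^q d\theta\right)^{1/q}
\leq\Bigl(1+\frac Cm\Bigr)\norm x.
\]
\end{lemma}

\begin{proof}
Replacing $B$ by $B/\delta$, assume $\delta=1$. Let $r:=q'$. The
Babenko--Beckner inequality \cite{Beckner} states that
\[
\norm{\widehat g}_q\leq b_q\norm g_r,\qquad
b_q:=(2\pi)^{1/q}\,r^{1/(2r)}\,q^{-1/(2q)}.
\]
Since $r\leq p\leq q$, two applications of Minkowski's integral
inequality extend it, with the same constant, to functions with values
in $L^p(\mu)$. Now $(B+1+i\theta)^{-m}x$ is the Fourier transform of
$g_m(t)e^{-tB}x$, where $g_m(t):=1_{\{t>0\}}t^{m-1}e^{-t}/(m-1)!$. Its
$L^q$-norm is therefore at most $b_q\norm{g_m}_r\norm x$. By Stirling's
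formula,
\[
\norm{g_m}_r
=\frac1{(m-1)!}
\left(\frac{\Gamma(r(m-1)+1)}{r^{r(m-1)+1}}\right)^{1/r}
=r^{-1/(2r)}(2\pi m)^{-1/(2q)}\bigl(1+O(1/m)\bigr).
\]
Comparing with \eqref{eqOmega}, we get
$b_q\norm{g_m}_r=\omega_m^{1/q}(1+O(1/m))$.
\end{proof}

\subsection{Conformal coordinates}

From now until the end of Section \ref{secUpper}, $\Omega$ is a compact
convex set bounded by an analytic Jordan curve, and $V(T)\subset\Omega$.
Let $\psi$ be a conformal map of $\{\abs w>1\}$ onto
$\C\setminus\Omega$ which fixes $\infty$. It extends conformally across
the unit circle. For $s=\sigma+i\theta$ with $\sigma\geq0$, set
\[
\varphi(s):=\psi(e^s),\qquad
\kappa(s):=\frac{\varphi''(s)}{\varphi'(s)}.
\]
Let $z\in\Omega$. As functions of $w=e^s$, both $\kappa$ and
$(\varphi-z)/\varphi'$ are holomorphic on $\{\abs w\geq1\}$ and take
the value $1$ at $\infty$. Since $\Omega$ is convex and
$\varphi'(i\theta)$ is an outer normal, their real parts are
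non-negative for $\sigma=0$. The minimum principle and Harnack's
inequality give
\begin{equation}\label{eqHarnack}
\re\kappa(s)\geq0,\qquad
\re\frac{\varphi(s)-z}{\varphi'(s)}\geq\tanh\frac\sigma2.
\end{equation}
By the first inequality, $\abs{\varphi'(\sigma+i\theta)}$ is
non-decreasing in $\sigma$, and the compact set $\Omega_\sigma$ bounded
by $\varphi(\sigma+i\R)$ is convex. By the second,
\begin{equation}\label{eqR}
R(s):=\varphi'(s)\bigl(\varphi(s)-T\bigr)^{-1}
\quad\text{satisfies}\quad
\norm{\sigma R(s)}\leq3,\qquad 0<\sigma\leq1.
\end{equation}
The maximum principle yields
$\abs{\varphi(s)-z}\leq e^\sigma\diam\Omega$. Hence
$\abs{\varphi'}\leq e^2\diam\Omega$ for $\sigma=1$, by Cauchy's
estimate, and so for all $\sigma\leq1$. Consequently
\begin{equation}\label{eqLevel}
\Omega_\delta\subset\Omega+(e^2\delta\diam\Omega)\,\D,
\qquad0<\delta\leq1.
\end{equation}

Next we sort the boundary points according to the size of $\kappa$. For
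$A\geq1$ and $\sigma\geq0$, define the closed $2\pi$-periodic sets
\begin{align*}
G_A&:=\bigl\{\theta\in\R:\ \abs{\kappa(u+it)}\leq A
\text{ whenever }\abs{t-\theta}\leq2u\bigr\},\\
G_A(\sigma)&:=\bigl\{\theta\in\R:\ \dist(\theta,G_A)\leq2\sigma\bigr\}.
\end{align*}
Then $\abs\kappa\leq A$ on the sawtooth region
$\Sigma_A:=\{\sigma+i\theta:\sigma\geq0,\ \theta\in G_A(\sigma)\}$.
Measures of periodic sets, and integrals over them, always refer to one
period.

\begin{lemma}\label{lemSawtooth}
We have $\abs{\R\setminus G_A}\leq C/A$. Moreover, if $s,a\in\Sigma_A$
and $A\abs{s-a}\leq1$, then
\begin{equation}\label{eqTaylor}
\abs{\frac{\varphi'(s)}{\varphi'(a)}-1}\leq CA\abs{s-a},\qquad
\abs{\frac{\varphi(s)-\varphi(a)}{\varphi'(a)}-(s-a)}
\leq CA\abs{s-a}^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\re\frac{\kappa}{\kappa+A}$ is harmonic, periodic,
bounded and non-negative. Its boundary values have mean $1/(1+A)$, and
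it exceeds $1/2$ exactly where $\abs\kappa>A$. The first assertion thus
follows from the weak type $(1,1)$ inequality for the non-tangential
maximal function of a Poisson integral \cite[Chapter I]{Garnett}.

Replace each point $\sigma+i\theta$ of the segment $[a,s]$ by
$\max\{\sigma,\frac12\dist(\theta,G_A)\}+i\theta$. This gives a path
from $a$ to $s$ in $\Sigma_A$ of length at most $2\abs{s-a}$. Along it
we have $\abs{\log(\varphi'/\varphi'(a))}\leq2A\abs{s-a}\leq2$, hence
$\abs{\varphi'/\varphi'(a)-1}\leq CA\abs{s-a}$. One more integration
along the path completes the proof.
\end{proof}

The following lemma relates the resolvent at two scales $\delta$ and
$\lambda$.

\begin{lemma}\label{lemTwoScales}
There is an absolute constant $c_0\in(0,\frac14]$ with the following
property. Let $A\geq1$ and $0<2\delta\leq\lambda\leq c_0/A$. Let
$\theta\in G_A(\delta)$ and $\abs{t-\theta}\leq\lambda$, and put
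\[
s:=\delta+i\theta,\qquad a:=\lambda+it,\qquad
P:=\delta R(s),\qquad Q:=\lambda R(a).
\]
Then $t\in G_A(\lambda)$, and the following assertions hold.
\begin{enumerate}[\upshape(a)]
\item There is an accretive operator $B_t$, independent of $\theta$,
such that for $z\in\{s,a\}$
\[
R(z)=\alpha_z(B_t+z+\beta_z)^{-1}
\]
with scalars satisfying $\abs{\alpha_z-1}\leq CA\lambda$ and
$\abs{\beta_z}\leq CA\lambda^2$.
\item There are scalars $b$ and $\rho$ such that
\[
bP=(P+\rho)Q,\qquad
b=\frac{\lambda}{a-s}\bigl(1+O(A\lambda)\bigr),\qquad
\abs b\geq c,\qquad\abs\rho\leq C\frac\delta\lambda.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dist(t,G_A)\leq\lambda+2\delta\leq2\lambda$. Let $\theta_0$
be a point of $G_A$ nearest to $t$, and set
\[
B_t:=\frac{\varphi(i\theta_0)-T}{\varphi'(i\theta_0)}-i\theta_0.
\]
This operator is accretive by \eqref{eqHarnack}. The points $s$, $a$
and $i\theta_0$ lie in $\Sigma_A$, at mutual distances at most
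$4\lambda$. So (a) follows from \eqref{eqTaylor} applied to $z$ and
$i\theta_0$. For (b), put
\[
b:=\frac{\lambda\varphi'(a)}{\varphi(a)-\varphi(s)},\qquad
\rho:=\frac{\delta\varphi'(s)}{\varphi(a)-\varphi(s)}.
\]
Then $bQ^{-1}=I+\rho P^{-1}$, which is the required identity. The
estimates follow from \eqref{eqTaylor} when $c_0$ is small, because
$\lambda/2\leq\abs{a-s}\leq2\lambda$.
\end{proof}


\section{The proof of the upper bounds}\label{secUpper}

We shall show that, in each of the three cases, every polynomial $f$
satisfies
\begin{equation}\label{eqGoal}
\norm{f(T)}\leq C\delta^{-\gamma}\norm f_{\Omega_\delta},
\qquad0<\delta\leq1,
\end{equation}
with $C$ independent of $\Omega$. For $p=2$ this is contained in
\eqref{eqCrouzeix}, so we assume $p\neq2$ in case (i).

\subsection{The bootstrap argument}

In this subsection we are in case (i). Fix a unit vector $x\in X$ and
$A\geq1$. For $0<\delta\leq1/A$ and $m\geq1$, put
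\[
E_m(\delta):=\left(\frac1{\omega_m\delta}\int_{G_A(\delta)}
\norm{\bigl(\delta R(\delta+i\theta)\bigr)^mx}^qd\theta\right)^{1/q}.
\]
We are interested in $E_1$. The higher powers serve to pass from one
scale to the next with a constant close to $1$.

\begin{lemma}\label{lemStep}
There is $\eta_*>0$, depending only on $p$, with the following
property. Suppose that $\eta:=(A\delta)^{1/3}\leq\eta_*$, and let
$\lambda:=\delta/\eta$. If $l,m$ are positive integers with
$2l\leq m\leq1/\eta$, then
\begin{align}
E_m(\delta)&\leq\bigl(1+C(m\eta+1/l)\bigr)E_l(\lambda),
\label{eqStepHigh}\\
E_1(\delta)&\leq CE_l(\lambda)+Cl^2\eta^{1/2}E_1(\lambda).
\label{eqStepLow}
\end{align}
\end{lemma}

\begin{proof}
We have $A\lambda=\eta^2$ and $A\lambda^2=\eta\delta$. For small
$\eta_*$, Lemma \ref{lemTwoScales} applies, and we keep its notation.
By part (a), $R(z)=S_z(B_t+z)^{-1}$ for $z\in\{s,a\}$, where
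\[
S_z:=\alpha_z\bigl(I+\beta_z(B_t+z)^{-1}\bigr)^{-1}
\]
commutes with $B_t$ and $\norm{S_z}\leq1+C\eta$. In particular
$\norm Q\leq1+C\eta$. By part (b),
\[
\abs b=\bigl(1+O(\eta)\bigr)
\Bigl(1+\frac{(t-\theta)^2}{\lambda^2}\Bigr)^{-1/2},
\qquad\abs\rho\leq C\eta.
\]
For an $X$-valued function $F$ of $(\theta,t)$, define
\[
\mathcal N(F):=\left(\frac1{\omega_l\lambda\delta}\int_{G_A(\delta)}
\int_{\theta-\lambda}^{\theta+\lambda}
\norm{F(\theta,t)}^q\,dt\,d\theta\right)^{1/q}.
\]
Let $1\leq j\leq1/\eta$. We integrate first in $t$, and use that
$\omega_l\leq(1+C/l)\int_{-1}^1(1+u^2)^{-lq/2}du$. This gives
\begin{equation}\label{eqFirstT}
\omega_j^{1/q}E_j(\delta)\leq
\bigl(1+C(l\eta+1/l)\bigr)\,\mathcal N(b^lP^jx).
\end{equation}
Next we integrate first in $\theta$, for fixed $t\in G_A(\lambda)$.
Since $P^j=S_s^j\,\delta^j(B_t+\delta+i\theta)^{-j}$, Lemma
\ref{lemBeckner} applied to $B_t$ and $Q^lx$ gives
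\begin{equation}\label{eqFirstTheta}
\mathcal N(P^jQ^lx)\leq
\bigl(1+C(j\eta+1/j)\bigr)\,\omega_j^{1/q}E_l(\lambda).
\end{equation}

The identity $bP=(P+\rho)Q$ implies
\[
b^lP^m=P^mQ^l+\sum_{\nu=1}^l\binom l\nu\rho^\nu P^{m-\nu}Q^l.
\]
Here $m-\nu\geq m/2$, so $\omega_{m-\nu}\leq C\omega_m$ by
\eqref{eqOmega}. Also $\sum_{\nu\geq1}\binom l\nu(C\eta)^\nu=O(l\eta)$.
Thus \eqref{eqStepHigh} follows from \eqref{eqFirstT} with $j=m$ and
\eqref{eqFirstTheta} with $m-l\leq j\leq m$.

By induction on $l$, the same identity gives
\[
b^lP=PQ^l+\rho\sum_{\nu=1}^lb^{l-\nu}Q^\nu.
\]
Since $\abs b$ and $\norm Q$ are at most $1+C\eta$, we obtain
$\norm{b^lPx}\leq\norm{PQ^lx}+Cl\eta\norm{Qx}$. Moreover
\[
\mathcal N(Qx)\leq
\Bigl(\frac{2\omega_1}{\omega_l\eta}\Bigr)^{1/q}E_1(\lambda)
\leq Cl\eta^{-1/2}E_1(\lambda),
\]
because $q\geq2$. Now \eqref{eqFirstT} and \eqref{eqFirstTheta} with
$j=1$ prove \eqref{eqStepLow}.
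\end{proof}

Iteration leads to a bound which does not depend on $\delta$.

\begin{prop}\label{propOrbit}
For $A\geq1$, $0<\delta\leq1/A$ and $x\in X$,
\begin{equation}\label{eqOrbit}
\left(\frac1\delta\int_{G_A(\delta)}
\norm{\delta R(\delta+i\theta)x}^qd\theta\right)^{1/q}
\leq CA^{\tau/8}\norm x.
\end{equation}
\end{prop}

\begin{proof}
Let $\norm x=1$. For $0<\sigma\leq1$, put
\[
U(\sigma):=\left(\frac1\sigma\int_0^{2\pi}
\norm{\sigma R(\sigma+i\theta)x}^qd\theta\right)^{1/q}.
\]
We first claim that
\begin{equation}\label{eqClaim}
E_1(\delta)\leq C\sup_{c/A\leq\sigma\leq1}U(\sigma).
\end{equation}
Define $\delta_0:=\delta$ and, recursively,
\[
\eta_j:=(A\delta_j)^{1/3},\qquad\delta_{j+1}:=\delta_j/\eta_j,\qquad
m_j:=\lceil\eta_j^{-1/4}\rceil.
\]
Then $\eta_{j+1}=\eta_j^{2/3}$ and $m_{j+1}=\lceil\eta_j^{-1/6}\rceil$.
We decrease $\eta_*<1$ so that, whenever $\eta_j\leq\eta_*$, we have
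$2m_{j+1}\leq m_j\leq1/\eta_j$ and the last coefficient in
\eqref{eqStepLow}, with $l=m_{j+1}$ and $\eta=\eta_j$, is at most
$1/2$. Let $J$ be the first index with $\eta_J>\eta_*$. For $j<J$,
Lemma \ref{lemStep} gives
\begin{align*}
E_{m_j}(\delta_j)&\leq
\bigl(1+C\eta_j^{1/6}\bigr)E_{m_{j+1}}(\delta_{j+1}),\\
E_1(\delta_j)&\leq
CE_{m_{j+1}}(\delta_{j+1})+\tfrac12E_1(\delta_{j+1}).
\end{align*}
As $m_J\leq C$, both $E_{m_J}(\delta_J)$ and $E_1(\delta_J)$ are at
most $CU(\delta_J)$, by \eqref{eqR}. Since
$\eta_{J-1-i}\leq\eta_*^{(3/2)^i}$, we have
$\sum_{j<J}\eta_j^{1/6}\leq C$. The first recursion therefore yields
$E_{m_j}(\delta_j)\leq CU(\delta_J)$ for all $j\leq J$, and the second
then yields $E_1(\delta)\leq CU(\delta_J)$. This proves
\eqref{eqClaim}, because $\eta_*^3<A\delta_J\leq1$.

The estimate \eqref{eqClaim} improves itself. Let $\beta:=\tau/4$, and
suppose that
\begin{equation}\label{eqAlpha}
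U(\sigma)^q\leq C\sigma^{-\alpha},\qquad0<\sigma\leq1.
\end{equation}
By \eqref{eqR}, this holds for $\alpha=1$. Given $0<\delta\leq1$,
choose $A:=\delta^{\beta-1}$. Using \eqref{eqClaim} on $G_A(\delta)$,
and Lemma \ref{lemSawtooth} together with \eqref{eqR} on its
complement, we get
\[
U(\delta)^q\leq CA^\alpha+\frac C{A\delta}
=C\delta^{-\alpha(1-\beta)}+C\delta^{-\beta}.
\]
So $\alpha$ may be replaced by $\max\{\alpha(1-\beta),\beta\}$ in
\eqref{eqAlpha}. After a number of steps depending only on $p$, we
reach $\alpha=\beta$. Then \eqref{eqClaim} gives
$E_1(\delta)\leq CA^{\beta/q}\leq CA^{\tau/8}$ for all $A\geq1$ and
$\delta\leq1/A$.
\end{proof}

\subsection{The bilinear estimate}

We now prove \eqref{eqGoal} in cases (i) and (iii). Proposition
\ref{propOrbit} also applies to $T^*$ on $L^{p'}(\mu)$, with the same
$\Omega$, $q$ and $\tau$. In case (iii), where $q=\infty$, the estimate
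\eqref{eqOrbit} holds for $T$ and $T^*$ by \eqref{eqR}, with a supremum
on the left.

\begin{prop}\label{propSquare}
In cases \textup{(i)} and \textup{(iii)}, all unit vectors $x\in X$ and
$y\in X^*$ satisfy
\[
\delta\int_0^{2\pi}\abs{\langle R(\delta+i\theta)^2x,y\rangle}d\theta
\leq C\delta^{-3\tau/2},\qquad0<\delta\leq1.
\]
\end{prop}

\begin{proof}
For a periodic measurable set $H$, let $I(H)$ denote the left-hand side
with the integral restricted to $H$. Let $c_1>0$ be a small absolute
constant. Suppose that $A\geq1$, $A\delta\leq c_1^2/4$ and
$H\subset G_A$, and put
\[
\lambda:=c_1\sqrt{\delta/A}.
\]
Then $2\delta\leq\lambda$, $A\lambda\leq c_1^2/2$ and
$A\lambda^2=c_1^2\delta$. We choose $c_1$ so that Lemma
\ref{lemTwoScales} applies and $\abs{\beta_s}\leq\delta/4$. Let
$H_t:=H\cap[t-\lambda,t+\lambda]$. By Fubini's theorem,
\begin{equation}\label{eqFubini}
I(H)=\frac1{2\lambda}\int_{G_A(\lambda)}
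\frac1\delta\int_{H_t}\abs{\langle P^2x,y\rangle}d\theta\,dt.
\end{equation}
Since $b^2P^2=Q(P+\rho)^2Q$ and $\norm P\leq3$, we have
\[
\abs{\langle P^2x,y\rangle}\leq
C\abs{\langle P^2Qx,Q^*y\rangle}
+C\frac\delta\lambda\norm{Qx}\norm{Q^*y}.
\]
For fixed $t$, the function $h(z):=\langle(B_t+z)^{-2}Qx,Q^*y\rangle$
is holomorphic on $\{\re z>0\}$. By Lemma \ref{lemTwoScales}(a) and
Cauchy's formula,
\[
\abs{\langle P^2Qx,Q^*y\rangle}\leq C\delta^2\abs{h(s+\beta_s)}
\leq C\delta^2\int_0^{2\pi}
\abs{h\bigl(s+\tfrac\delta2e^{iu}\bigr)}du.
\]
For each $u$ we apply Lemma \ref{lemBilinear} on the line
$\re z=\delta+\frac\delta2\cos u$. As $\abs{H_t}\leq2\lambda$, we also
have $\abs{H_t}/\lambda\leq C(\abs{H_t}/\delta)^\tau$. Hence
\[
\frac1\delta\int_{H_t}\abs{\langle P^2x,y\rangle}d\theta
\leq C\Bigl(\frac{\abs{H_t}}\delta\Bigr)^\tau\norm{Qx}\norm{Q^*y}.
\]
Insert this into \eqref{eqFubini} and use H\"older's inequality with
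exponents $1/(2\tau)$, $q$, $q$. Applying \eqref{eqOrbit} at the scale
$\lambda$ to $T$ and $T^*$, we find
\[
I(H)\leq CA^{\tau/4}\left(\frac1\lambda\int_0^{2\pi}
\Bigl(\frac{\abs{H_t}}\delta\Bigr)^{1/2}dt\right)^{2\tau}
\leq CA^{\tau/4}\Bigl(\frac{\abs H}{\delta\lambda}\Bigr)^\tau.
\]
The last step uses the Cauchy--Schwarz inequality and
$\int_0^{2\pi}\abs{H_t}dt=2\lambda\abs H$. If $\abs H\leq C/A$, it
follows that
\[
I(H)\leq CA^{-\tau/4}\delta^{-3\tau/2}.
\]

By Lemma \ref{lemSawtooth}, this applies to $H=G_1$ with $A=1$, and to
$H=G_{2^j}\setminus G_{2^{j-1}}$ with $A=2^j$, as long as
$A\delta\leq c_1^2/4$. The resulting bounds are summable in $j$. The
remaining set has measure at most $C\delta$, so by \eqref{eqR} its
contribution is at most $C$.
\end{proof}

Differentiating $(\varphi(s)-T)^{-1}$ gives
\[
\frac{R(\delta+i\theta)}{\varphi'(\delta+i\theta)}
=\frac{R(1+i\theta)}{\varphi'(1+i\theta)}
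+\int_\delta^1
\frac{R(\sigma+i\theta)^2}{\varphi'(\sigma+i\theta)}\,d\sigma.
\]
Since $\abs{\varphi'}$ is non-decreasing in $\sigma$ and $\tau>0$,
Proposition \ref{propSquare} shows that
\[
\int_0^{2\pi}\abs{\langle R(\delta+i\theta)x,y\rangle}d\theta
\leq6\pi+C\int_\delta^1\sigma^{-1-3\tau/2}\,d\sigma
\leq C\delta^{-\gamma}
\]
for all unit vectors $x$ and $y$. This proves \eqref{eqGoal} in cases
(i) and (iii), because
\[
f(T)=\frac1{2\pi}\int_0^{2\pi}
f\bigl(\varphi(\delta+i\theta)\bigr)R(\delta+i\theta)\,d\theta.
\]

\subsection{The endpoint spaces}

We turn to case (ii). Since $L^\infty(\mu)$ is isometric to a space
$C(K)$, and by duality, it suffices to treat $X=C(K)$. We normalize
$\diam\Omega=1$. Closed discs are denoted by $D(z,r)$, and divided
differences by $f[z_0,\ldots,z_j]$. The first lemma rests on the link
between $V(T)$ and Gershgorin discs; for matrices, see
\cite[Section 7]{BHSVW} and \cite{Kania}.

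\begin{lemma}\label{lemNewton}
If $\deg f\leq n$, then
\[
\norm{f(T)}\leq
\sup\sum_{j=0}^n\abs{f[z_0,\ldots,z_j]}\,r_0\cdots r_{j-1},
\]
where the supremum is taken over all discs $D(z_j,r_j)\subset\Omega$
with $r_j\geq0$.
\end{lemma}

\begin{proof}
For $\xi\in K$, write $T^*\delta_\xi=z_0\delta_\xi+\nu$ with
$\nu(\{\xi\})=0$, and let $r_0:=\norm\nu$. Then
$\norm{I+\zeta T}\geq\abs{1+\zeta z_0}+\abs\zeta r_0$ for all
$\zeta\in\C$, so $D(z_0,r_0)\subset V(T)$ by \eqref{eqSupport}. If
$f(z)=f(z_0)+(z-z_0)g(z)$, then
\[
\norm{f(T)^*\delta_\xi}\leq\abs{f(z_0)}+r_0\norm{g(T)}.
\]
Since $\norm{f(T)}=\sup_\xi\norm{f(T)^*\delta_\xi}$ and
$g[z_1,\ldots,z_j]=f[z_0,\ldots,z_j]$, we conclude by induction on $n$.
\end{proof}

\begin{lemma}\label{lemDiscs}
If $D(z_0,r)\subset\Omega$ and $0<\delta\leq1$, then
$D\bigl(z_0,(\sqrt r+\delta/16)^2\bigr)\subset\Omega_\delta$.
\end{lemma}

\begin{proof}
Let $g_\Omega$ be the Green function of $\C\setminus\Omega$ with pole
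at $\infty$, extended by zero, so that
$\Omega_\delta=\{g_\Omega\leq\delta\}$. After a rigid motion, $z_0=0$
and $\Omega$ contains $\Omega':=D(0,r)\cup[0,\frac12]$. Let
$z\notin\Omega$ with $\sqrt{\abs z}\leq\sqrt r+\delta/16$. If
$r\geq1/64$, then $g_\Omega(z)\leq\log(\abs z/r)\leq\delta$.

Suppose that $r<1/64$. The map $v=(z+r)^2/z$ sends $\C\setminus\Omega'$
conformally onto $\C\setminus[0,L]$, where $L\geq1/2$. At our point,
$\abs v\leq4\abs z\leq L/2$, and therefore
\[
\abs{v-L}\leq L-\re v+\frac{(\im v)^2}{L}\leq L+\abs v-2\re v.
\]
The formula for the Green function of a segment now gives
\[
\cosh g_{\Omega'}(z)=\frac{\abs v+\abs{v-L}}L
\leq1+\frac4L\bigl(\im\sqrt v\bigr)^2.
\]
Since $\sqrt v=\pm(\sqrt z+r/\sqrt z)$, it follows that
\[
g_\Omega(z)\leq g_{\Omega'}(z)\leq4\abs{\im\sqrt v}
\leq4\,\frac{\abs z-r}{\sqrt{\abs z}}
\leq8\bigl(\sqrt{\abs z}-\sqrt r\bigr)\leq\delta.\qedhere
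\]
\end{proof}

To prove \eqref{eqGoal}, let $\norm f_{\Omega_\delta}=1$ and fix discs
$D(z_j,r_j)\subset\Omega$, $0\leq j\leq n$. Put
\[
d_j:=\Bigl(\sqrt{r_j}+\frac\delta{16}\Bigr)^2,\qquad
a_j:=f[z_0,\ldots,z_j]\,d_0\cdots d_{j-1},\qquad
w_j:=\prod_{i<j}\frac{r_i}{d_i}.
\]
By Lemma \ref{lemNewton}, we must show that
$\sum_j\abs{a_j}w_j\leq C\delta^{-1/2}$. By Lemma \ref{lemDiscs},
$D(z_j,d_j)\subset\Omega_\delta$. Cauchy's formula for divided
differences thus gives
\begin{equation}\label{eqSingle}
\abs{a_j}\leq\frac1{2\pi}\int_{\partial\Omega_\delta}
\frac{\abs{dz}}{\abs{z-z_j}}\leq C\log\frac2\delta.
\end{equation}
Indeed, $\delta^2/256\leq\abs{z-z_j}\leq C$ on $\partial\Omega_\delta$,
and the part of a convex curve inside a disc of radius $u$ has length
at most $2\pi u$.

Let $M$ be the upper bidiagonal matrix with diagonal entries $z_j$ and
superdiagonal entries $\sqrt{d_jd_{j+1}}$, acting on the Euclidean
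space $\C^{n+1}$. For a unit vector $u$,
\[
\Bigl|u^*Mu-\sum_j\abs{u_j}^2z_j\Bigr|\leq\sum_j\abs{u_j}^2d_j,
\]
so $V(M)\subset\Omega_\delta$ by convexity. The first row of $f(M)$ has
the entries $a_j\sqrt{d_j/d_0}$. Hence \eqref{eqCrouzeix} gives
$\sum_j\abs{a_j}^2d_j\leq Cd_0$. A permutation of the discs with
indices $0,\ldots,m$ does not change $a_j$ for $j>m$. Moving the disc
with index $m$ to the first position, we deduce that
\begin{equation}\label{eqRow}
\sum_{j>m}\abs{a_j}^2d_j\leq Cd_m,\qquad0\leq m\leq n.
\end{equation}

Split the indices into the classes
$\Lambda_\nu:=\{j:2^{-\nu-1}<\sqrt{d_j}\leq2^{-\nu}\}$, $\nu\geq0$. At
most $C\log(2/\delta)$ of them are non-empty. For $j\in\Lambda_\nu$ we
have $r_j/d_j\leq1-2^\nu\delta/16$, and so
$\sum_{j\in\Lambda_\nu}w_j^2\leq16/(2^\nu\delta)$. We use
\eqref{eqSingle} for the smallest element $m$ of $\Lambda_\nu$, and
\eqref{eqRow} with the Cauchy--Schwarz inequality for the others. This
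gives
\[
\sum_{j\in\Lambda_\nu}\abs{a_j}w_j
\leq C\log\frac2\delta+C(2^\nu\delta)^{-1/2}.
\]
Summing over the non-empty classes proves \eqref{eqGoal} in case (ii).

\subsection{Conclusion}

If $\deg f\leq n$, the maximum principle applied to $w^{-n}f(\psi(w))$
gives $\norm f_{\Omega_{1/n}}\leq e\norm f_\Omega$. Taking $\delta=1/n$
in \eqref{eqGoal}, we get $\norm{f(T)}\leq Cn^\gamma\norm f_\Omega$.
Taking instead $\delta=e^{-2}\varepsilon$ and using \eqref{eqLevel}, we
get
\[
\norm{f(T)}\leq
C\varepsilon^{-\gamma}\norm f_{\Omega+(\varepsilon\diam\Omega)\D}.
\]
The set $V(T)$ is a limit, in the Hausdorff distance, of convex sets
$\Omega\supset V(T)$ with analytic boundary. As the constants do not
depend on $\Omega$, Theorem \ref{thmMain} follows.


\section{The proof of the lower bounds}

By the Rudin--Shapiro theorem \cite{Rudin}, for every $N$ there are
signs $e_l=\pm1$, $N\leq l<2N$, such that
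$\bigl\|\sum_le_lz^l\bigr\|_{\D}\leq C\sqrt N$. If $S$ is the forward
shift on $\ell^1$, then $\bigl\|\sum_le_lS^l\bigr\|=N$. Together with
duality, this proves Theorem \ref{thmSharp} for $p=1$ and $p=\infty$,
as in \cite{BHSVW}. The case $p=2$ is trivial.

For the other cases we use the polynomials
\[
F_N(z):=\sum_{l=N}^{2N-1}e_lz^{Nl},\qquad
\deg F_N\leq2N^2,\qquad\norm{F_N}_{\D}\leq C\sqrt N.
\]
It suffices to find $T$ with $V(T)\subset\D$ such that, for all large
$N$,
\begin{equation}\label{eqLowerGoal}
\norm{F_N(T)}\geq cN^{2\gamma+1/2}.
\end{equation}

\subsection{General Banach spaces}

We use the classical model of entire functions of exponential type; see
\cite{Bollobas}. Let $X$ consist of the entire functions $u$ with
$\norm u:=\sup_ze^{-\abs z}\abs{u(z)}<\infty$, and let $Tu:=u'$. Then
$T$ is bounded and $e^{\zeta T}$ is translation by $\zeta$, so
$V(T)\subset\D$ by \eqref{eqSupport}. Take
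\[
u(z):=\sum_{l=N}^{2N-1}e_l\frac{z^{Nl}}{(Nl)!},
\qquad\text{so that}\qquad(F_N(T)u)(0)=N.
\]
For $t>0$, the Poisson weights $\pi_k:=e^{-t}t^k/k!$ are unimodal in
$k$ and satisfy $\pi_k\leq k^{-1/2}$. For all but at most two values of
$l$, the weight $\pi_{Nl}$ is at most the average of the $N$
consecutive weights starting from $Nl$ in the direction of the mode,
and these blocks are disjoint. Hence $\sum_l\pi_{Nl}\leq3/N$, which
gives $\norm u\leq3/N$. Thus $\norm{F_N(T)}\geq N^2/3$, and
\eqref{eqLowerGoal} holds with $\gamma=\frac34$.

\subsection{A finite difference operator}

By duality we may assume $1<p<2$, so that $\tau=\frac1p-\frac12$. Let
$S_1$ and $S_2$ be the forward shifts in the two coordinates on
$\ell^p(\Z^2)$. For $0<h\leq1/8$, define
\[
T:=\tfrac12S_1(I+S_2)+h\,(S_1^2+I)(S_2-I).
\]
The constants below do not depend on $h$, except where indicated.

\begin{lemma}\label{lemRadius}
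If $h$ is small enough, depending on $p$, then $V(T)\subset\D$.
\end{lemma}

\begin{proof}
For $u,v\in\C$, put $Ju:=\overline u\abs u^{p-2}$, with $J0:=0$, and
\[
\Delta(u,v):=\frac{\abs v^p}p+\frac{\abs u^p}{p'}-\re(v\,Ju).
\]
This is the first order Taylor remainder at $u$ of the strictly convex
function $\abs\cdot^p/p$. We claim that
\begin{equation}\label{eqThreePoints}
\Delta(v,w)+\abs{v-u}\abs{Jw-Ju}\leq
C\bigl(\Delta(u,v)+\Delta(u,w)\bigr).
\end{equation}
By homogeneity, assume $\max\{\abs u,\abs v,\abs w\}=1$, and let
$d:=\max\{\abs{v-u},\abs{w-u}\}$. For $d\geq1/4$, the claim follows
from strict convexity and compactness. For $d\leq1/4$, the triangle
with vertices $u,v,w$ lies in $\{\frac12\leq\abs z\leq1\}$, where the
Hessian of $\abs\cdot^p$ is bounded and uniformly positive definite.
The left side is then at most $Cd^2$, while
$\Delta(u,v)+\Delta(u,w)\geq cd^2$.

Let $x$ be a unit vector. Its norming functional, for the bilinear
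pairing, is $Jx$. For a translation $S$ of $\Z^2$, set
\[
\E(S):=\re\langle x-Sx,Jx\rangle
=\sum_{j\in\Z^2}\Delta\bigl(x_j,(Sx)_j\bigr)\geq0.
\]
Summing \eqref{eqThreePoints} shows that, for translations $S$ and $W$,
\[
\E(S^{-1}W)+\abs{\langle(W^{-1}-I)(S-I)x,Jx\rangle}
\leq C\bigl(\E(S)+\E(W)\bigr).
\]
Let $\E_0:=\E(S_1)+\E(S_1S_2)$. We deduce successively that $\E(S_2)$,
$\E(S_1^{-1})$, $\E(S_1^{-2})$ and
$\abs{\langle(S_1^2-I)(S_2-I)x,Jx\rangle}$ are at most $C\E_0$.

Let $\abs\zeta=1$. Conjugation by the isometry
$(x_j)\mapsto(\zeta^{j_1}x_j)$ turns $\overline\zeta T$ into
\[
T_\zeta:=\tfrac12(S_1+S_1S_2)+2h(\re\zeta)(S_2-I)
+h\zeta(S_1^2-I)(S_2-I).
\]
By the above, $\re\langle T_\zeta x,Jx\rangle
\leq1-\frac12\E_0+Ch\E_0\leq1$ when $h$ is small. Since $x$ and $\zeta$
are arbitrary, the lemma follows.
\end{proof}

We identify $x\in\ell^2(\Z^2)$ with
$\widehat x(\xi):=\sum_jx_je^{ij\cdot\xi}$, $\xi\in[-\pi,\pi]^2$. Then
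$T$ is multiplication by $e^{i\xi_1}\chi(\xi)$, where
\[
\chi(\xi):=1-t+te^{i\xi_2},\qquad
t=t(\xi_1):=\tfrac12+2h\cos\xi_1\in\bigl[\tfrac14,\tfrac34\bigr].
\]
We have
\begin{equation}\label{eqSymbol}
1-\xi_2^2/4\leq\abs{\chi(\xi)}^2\leq e^{-c\xi_2^2},\qquad
\abs{\partial_{\xi_1}\chi(\xi)}\leq2h\abs{\xi_2}.
\end{equation}
For $N\geq2$, define $x$ by
\[
\widehat x(\xi):=\frac{\sin\xi_1}N\sum_{\nu=0}^{N-1}e^{i\nu\xi_2}.
\]
It has $2N$ non-zero entries, each of modulus $1/(2N)$, so
$\norm x_p\leq N^{-1/p'}$.

\begin{lemma}\label{lemPackets}
For $N^2\leq k\leq2N^2$, the sequence $u:=T^kx$ satisfies
\[
\frac cN\leq\norm u_2^2\leq\frac1N,\qquad
\sum_{j\in\Z^2}(j_1-k)^2\abs{u_j}^2\leq\frac{C(1+hN)^2}N,\qquad
\norm u_\infty\leq\frac1{hN^2}.
\]
\end{lemma}

\begin{proof}
Clearly $\norm u_2^2\leq\norm x_2^2\leq1/N$. For $\abs{\xi_2}\leq1/N$
we have $\abs\chi^{2k}\geq\frac12$ and
$\abs{\widehat x}\geq\frac12\abs{\sin\xi_1}$, so the lower bound
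follows from Parseval's identity. The second estimate follows from the
same identity, since \eqref{eqSymbol} gives
\[
\abs{\partial_{\xi_1}(\chi^k\widehat x)}
\leq\bigl(1+4hN^2\abs{\xi_2}\bigr)e^{-cN^2\xi_2^2}.
\]
For the third, expand $\chi^k$ by the binomial formula. Averaging in
the variable $j_2$ does not increase the supremum norm, so
\begin{align*}
\norm u_\infty
&\leq\max_{0\leq\nu\leq k}\frac1{2\pi}\int_{-\pi}^\pi
\binom k\nu t(\xi_1)^\nu\bigl(1-t(\xi_1)\bigr)^{k-\nu}
\abs{\sin\xi_1}\,d\xi_1\\
&\leq\max_{0\leq\nu\leq k}\frac1{2\pi h}\int_0^1
\binom k\nu t^\nu(1-t)^{k-\nu}\,dt
=\frac1{2\pi h(k+1)}.\qedhere
\end{align*}
\end{proof}

For $N\leq l<2N$, let $u^{(l)}:=T^{Nl}x$, and consider the disjoint
strips $\Pi_l:=\{j\in\Z^2:\abs{j_1-Nl}<N/2\}$. Put
\[
y:=F_N(T)x=\sum_le_lu^{(l)},\qquad
y':=\sum_le_l1_{\Pi_l}u^{(l)}.
\]
For each $j$, the sum of $(j_1-Nl)^{-2}$ over those $l$ with
$j\notin\Pi_l$ is at most $CN^{-2}$. The Cauchy--Schwarz inequality and
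Lemma \ref{lemPackets} therefore give
\[
\norm{y-y'}_2^2+\sum_l\bigl\|1_{\Z^2\setminus\Pi_l}u^{(l)}\bigr\|_2^2
\leq\frac C{N^2}\sum_{l,j}(j_1-Nl)^2\bigl|u^{(l)}_j\bigr|^2
\leq C\Bigl(h+\frac1N\Bigr)^2.
\]
On the other hand, $c\leq\sum_l\|u^{(l)}\|_2^2\leq1$. We may thus fix
$h$ so small that Lemma \ref{lemRadius} applies and, for all large $N$,
\[
c\leq\norm{y'}_2\leq1,\qquad\norm{y-y'}_2\leq\tfrac12\norm{y'}_2.
\]
Since $\norm{y'}_\infty\leq1/(hN^2)$ and $1-\frac2{p'}=2\tau$, we
obtain
\[
c\leq\bigl|\langle y,\overline{y'}\rangle\bigr|
\leq\norm y_p\norm{y'}_2^{2/p'}\norm{y'}_\infty^{2\tau}
\leq\norm y_p\,(hN^2)^{-2\tau}.
\]
Consequently
\[
\norm{F_N(T)}\geq ch^{2\tau}N^{4\tau+1/p'}=ch^{2\tau}N^{3\tau+1/2}.
\]
This is \eqref{eqLowerGoal} with $\gamma=\frac32\tau$, and Theorem
\ref{thmSharp} is proved.


\section{Remarks}

\begin{remark}[Banach algebras and strongly Kreiss bounded operators]
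The left regular representation of a unital Banach algebra preserves
norms and algebraic numerical ranges. Case (iii) therefore holds for
elements of such algebras, and $\varepsilon^{-3/4}$ is the exact order
of the best constant in \eqref{eqKnownUpper}.

Suppose next that $\norm{e^{zT}}\leq Me^{\abs z}$ for all $z\in\C$. For
the equivalent norm $\sup_ze^{-\abs z}\norm{e^{zT}x}$, the numerical
range of $T$ lies in $\D$. Hence
$\norm{f(T)}\leq CMn^{3/4}\norm f_{\D}$ whenever $\deg f\leq n$, and
Theorem \ref{thmSharp} shows that the exponent cannot be lowered.
\end{remark}

\begin{remark}[Dependence on the dimension]
Our bounds are uniform in the dimension of $X$. The growth of the
constant in terms of the dimension, about which M\"uller and Tomilov
\cite{MT} ask, or in terms of the algebraic degree of $T$, studied by
Kania \cite{Kania}, is a different problem and is not settled by the
results above.
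\end{remark}


\begin{thebibliography}{99}

\bibitem{Arnold}
L. Arnold, \emph{Positive strongly Kreiss bounded operators on
$L^p$-spaces have logarithmic power growth}, arXiv:2609.27771.

\bibitem{ArnoldCuny}
L. Arnold and C. Cuny, \emph{On the growth rate of powers of a strongly
Kreiss bounded operator on an $L^p$-space}, arXiv preprint, 2023.

\bibitem{Beckner}
W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2)
\textbf{102} (1975), 159--182.

\bibitem{BHSVW}
H. Blazhko, D. Homza, F. L. Schwenninger, J. de Vries and M. Wojtylak,
\emph{The algebraic numerical range as a spectral set in Banach
algebras}, Canad. J. Math. (2025), doi:10.4153/S0008414X25000124;
arXiv:2410.10678.

\bibitem{Bollobas}
B. Bollob\'as, \emph{The numerical range in Banach algebras and complex
functions of exponential type}, Bull. London Math. Soc. \textbf{3}
(1971), 27--33.

\bibitem{BD}
F. F. Bonsall and J. Duncan, \emph{Numerical Ranges of Operators on
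Normed Spaces and of Elements of Normed Algebras}, Cambridge University
Press, 1971.

\bibitem{CCEL}
G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and
growth of powers of operators}, J. Math. Anal. Appl. \textbf{487}
(2020), 124035.

\bibitem{Crouzeix}
M. Crouzeix, \emph{Numerical range and functional calculus in Hilbert
space}, J. Funct. Anal. \textbf{244} (2007), 668--690.

\bibitem{CP}
M. Crouzeix and C. Palencia, \emph{The numerical range is a
$(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. \textbf{38}
(2017), 649--655.

\bibitem{Garnett}
J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Haase}
M. Haase, \emph{Transference principles for semigroups and a theorem of
Peller}, J. Funct. Anal. \textbf{261} (2011), 2959--2998.

\bibitem{Kania}
T. Kania, \emph{Spectral constants for algebraic numerical ranges},
arXiv:2609.18963.

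\bibitem{LS}
E. Lorist and F. L. Schwenninger, \emph{A solution to Crouzeix's
conjecture}, arXiv:2608.03841.

\bibitem{MT}
V. M\"uller and Yu. Tomilov, \emph{Numerical and essential numerical
ranges on $\ell_p$}, arXiv:2606.22693.

\bibitem{Rudin}
W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer.
Math. Soc. \textbf{10} (1959), 855--859.

\end{thebibliography}

\end{document}
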